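\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\Y{{\mathbf Y}}
\def\Rs{{\mathcal R}}
\def\Vs{{\mathcal V}}
\def\Hs{{\mathcal H}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{The Koecher--Maass series of modular forms on the exceptional tube domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

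\begin{abstract} Let $f$ be a cuspidal Hecke eigenform of level one on the tube domain of type $E_7$. We prove that the Koecher--Maass series of $f$ is a constant multiple of an Euler product of degree six, and we find the average of the Fourier coefficients of $f$ over every genus. The constant is zero for almost all $f$. The remaining eigenforms have Satake parameters in $\Sp_6 \times G_2 \subseteq E_7$, and their $\Sp_6$-components become equidistributed as the weight grows.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} This paper determines the Koecher--Maass series of all cuspidal Hecke eigenforms for Baily's exceptional modular group \cite{baily}.

\subsection{Dirichlet series of modular forms on tube domains} If $f = \sum a(n)q^n$ is a cuspidal eigenform for $\SL_2(\Z)$, then $\sum a(n)n^{-s}$ is nonzero, has an Euler product, and satisfies a functional equation. On a tube domain of higher rank, the Fourier coefficients are indexed by the positive elements $T$ of a Jordan algebra. The Mellin transform of $f$ is then the \emph{Koecher--Maass series} \cite{koecher,maass}, a sum over the classes of such $T$. It still has a functional equation, but Hecke's other two statements become questions. Can the series vanish identically? Is it an Euler product, determined up to a constant by the Hecke eigenvalues?

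For Siegel modular forms, the first question is studied by Das and Kohnen \cite{dasKohnen}. The explicit formulas that are known concern Eisenstein series and lifts (see, e.g., \cite{ibukiyamaKatsurada}), and in general they are not Euler products. On the exceptional domain, Kim and Yamauchi \cite{kimYamauchi} constructed an Ikeda type lift of elliptic cusp forms. Katsurada and Kim \cite{katsuradaKim} computed the Koecher--Maass series of these lifts from the explicit formula for their Fourier coefficients; see also \cite{KKY}. The lifts of weight $k$ span a space of dimension about $k/12$, whereas the dimension of the space of cusp forms grows like $k^{27}$. We answer both questions for every eigenform on the exceptional domain.

To fix notation, let $J = H_3(\Theta)$ be the Hermitian $3 \times 3$ matrices over the definite rational octonions, with norm $N$ and trace pairing $(\;,\;)$. Let $J_\Z$ be the lattice defined by a maximal order of $\Theta$. The exceptional domain is $\Hs = \{X + iY : X, Y \in J_\R, Y > 0\}$. Denote by $S_k$ the cusp forms of even weight $k$ for Baily's group $\Gamma$. Each $f \in S_k$ has an expansion $f(Z) = \sum_{T>0} a_f(T)e^{2\pi i (T,Z)}$, with $T \in J_\Z$. The coefficients are invariant under the group $\Gamma_J$ of linear automorphisms of $J_\Z$ that preserve $N$. Writing $\varepsilon(T)$ for the order of the stabilizer of $T$ in $\Gamma_J$, the Koecher--Maass series is
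\[D(s,f) = \sum_{T \bmod \Gamma_J} \frac{a_f(T)}{\varepsilon(T)N(T)^s}.\]

At each prime $p$, a positive $T \in J_\Z$ has elementary divisors $p^{\lambda_1}, p^{\lambda_2}, p^{\lambda_3}$, for a partition $\lambda = \lambda_p(T)$. The \emph{genus} of $T$ consists of the positive elements with the same elementary divisors at every $p$. It is a finite union of $\Gamma_J$-classes.
\begin{definition} The \emph{genus average} $A_f(T)$ is the average of $a_f(T')$ over the classes $T'$ in the genus of $T$, with weights proportional to $\varepsilon(T')^{-1}$. \end{definition}

By Elkies and Gross \cite{elkiesGross}, the genus with $N(T) = 1$ has two classes, $I = 1_J$ and $E$, with $\varepsilon(I) = 2^{15}\cdot 3^6\cdot 5^2\cdot 7$ and $\varepsilon(E) = 2^{12}\cdot 3^5\cdot 7^2\cdot 13$. The first coefficient of $D(s,f)$ is therefore
\[\kappa(f) = \frac{91\,a_f(I) + 600\,a_f(E)}{2^{15}\cdot 3^6\cdot 5^2\cdot 7^2\cdot 13}.\]

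\subsection{The main results} We use the Hecke operators of the adjoint group of type $E_7$. Thus an eigenform has Satake parameters in the simply connected group $\widehat{G} = E_7(\C)$. This group contains $\Sp_6(\C) \times G_2(\C)$. Denote by $\rho_p \in G_2(\C)$ the image of $\diag(p^{1/2},p^{-1/2})$ under the principal $\SL_2$ of $G_2$. In $\widehat{G}$, this $\SL_2$ has type $D_4$.

Let $\widehat{A}$ be the diagonal torus of $\Sp_6(\C)$, with coordinates $c = (c_1,c_2,c_3)$ and Weyl group $W$. Set $\tau = p^{-4}$, and define $\Rs: \C[\widehat{A}] \rightarrow \C[\widehat{A}]^W$ by
\[\Rs(\phi) = \sum_{w \in W} w(\phi\,\mathbf{c}), \qquad \mathbf{c} = \prod_{i<j}\frac{(1-\tau c_j/c_i)(1-\tau/(c_ic_j))}{(1-c_j/c_i)(1-1/(c_ic_j))}\prod_i \frac{1}{1-c_i^{-2}}.\]
For $\lambda \in \Z^3$ put $R_\lambda = \Rs(c^\lambda)$ and $\delta(\lambda) = p^{(17\lambda_1+9\lambda_2+\lambda_3)/2}$. Then $R_0 = (1+\tau)(1+\tau+\tau^2)$.

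\begin{theorem}\label{thm:main} Suppose that $f \in S_k$ is a Hecke eigenform.
\begin{enumerate}
\item If $\kappa(f) = 0$, then $A_f(T) = 0$ for every $T$. In particular, $D(s,f)$ is identically zero.
\item If $\kappa(f) \neq 0$, then for every prime $p$ the Satake parameter of $f$ has the form $c_p\rho_p$ with $c_p \in \Sp_6(\C)$. The $c_p$ can be chosen, in a way that depends only on these Satake parameters, so that
\begin{equation}\label{eqn:genus} A_f(T) = A_f(I)N(T)^{k/2}\prod_p \frac{R_{\lambda_p(T)}(c_p)}{\delta(\lambda_p(T))R_0}\end{equation}
for all $T$. For $\mathrm{Re}(s)$ large, one then has
\begin{equation}\label{eqn:euler} D(s,f) = \kappa(f)\prod_p \det\left(1_6 - c_p\,p^{(k-1)/2-s}\right)^{-1}.\end{equation}
\end{enumerate}
\end{theorem}

For example, suppose $f$ is the Ikeda type lift of an eigenform $g$ of weight $k-8$, with Satake parameters $\beta_p^{\pm 1}$. Then $c_p = (\beta_pp^4,\beta_p,\beta_pp^{-4})$, and the product (\ref{eqn:euler}) is $L(s,g)L(s-4,g)L(s-8,g)$.

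The genus averages are periods of $f$ along a subgroup $H = F_4 \ltimes U$, where $U$ is the group of translations. If $\Theta$ is replaced by $\Q \times \Q$, this period becomes the Shalika period on $\GL_6$, and (\ref{eqn:euler}) corresponds to the unramified computation of Friedberg and Jacquet \cite{friedbergJacquet}. Theorem \ref{thm:main} follows from a formula of Casselman--Shalika type \cite{casselmanShalika} for $H$, which is Theorem \ref{thm:local} below. The shape $c_p\rho_p$ of the parameter, and the formula for $c_p$ in general position, are what one expects from the work of Sakellaridis on spherical varieties \cite{sak1,sak2}. See also Prasad \cite{prasad} on symmetric spaces that distinguish no generic representation.

The difficulty is that we cannot assume $c_p$ to be in general position. The Hecke algebra of $E_7$ does not surject onto $\C[\widehat{A}]^W$; this is a $p$-adic form of a phenomenon found by Helgason \cite{helgason}. For instance, $(\beta p^3,\beta p^{-1},\beta p^{-2})$ and $(\beta p^{-3},\beta p,\beta p^2)$ give the same class in $\widehat{G}$, but in general different Euler factors. So the Hecke relations alone do not determine the genus averages. We use in addition that $f$ generates an \emph{irreducible} representation at $p$. This restricts the exponents that can occur, and a geometric argument in the dual group shows that one solution at most survives.

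\subsubsection{The functional equation} The Euler products in (\ref{eqn:euler}) inherit the analytic properties of the Mellin transform of $f$.
\begin{corollary}\label{cor:FE} Suppose $\kappa(f) \neq 0$, and denote by $L(s)$ the Euler product in (\ref{eqn:euler}). Then $L^*(s) = (2\pi)^{-3s}\Gamma(s)\Gamma(s-4)\Gamma(s-8)L(s)$ is entire, and $L^*(k-s) = (-1)^{k/2}L^*(s)$. \end{corollary}
Arthur's conjectures predict that the $c_p$ are the Satake parameters of an automorphic representation of $\GL_6$. We do not prove this.

\subsubsection{Vanishing} The element $c_p\rho_p$ is never tempered. Consequently, the Koecher--Maass series is usually zero.
\begin{corollary}\label{cor:vanish} If an eigenform $f \in S_k$ is tempered at one prime, then $D(s,f)$ and all the $A_f(T)$ vanish. In particular, $91\,a_f(I) + 600\,a_f(E) = 0$. In any basis of $S_k$ consisting of eigenforms, the proportion of $f$ with $D(s,f) \equiv 0$ tends to $1$ as $k \rightarrow \infty$. \end{corollary}

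\subsubsection{Existence} Nevertheless, the second case of Theorem \ref{thm:main} contains much more than the Ikeda type lifts. Let $\mu_p$ be the probability measure on the conjugacy classes of the compact group $\mathrm{USp}(6)$ whose density on the maximal torus is proportional to $|\mathbf{c}|^{-2}$.
\begin{theorem}\label{thm:equi} Fix a finite set of primes. Let $f$ run over an orthogonal basis of eigenforms of $S_k$, and give $f$ a weight proportional to $|\kappa(f)|^2/\langle f,f\rangle$. As $k \rightarrow \infty$, the classes $(c_p)$ become equidistributed for $\prod_p \mu_p$. \end{theorem}
Thus the $c_p$ that occur are dense in the conjugacy classes of $\mathrm{USp}(6)$, while those of the Ikeda type lifts stay away from this set. That periods over anisotropic subgroups produce non-tempered automorphic forms is a principle found in \cite{BLS} and \cite{brumleyMarshall}.

\subsection{Outline of paper} Section \ref{sec:groups} collects what we need about the groups attached to $J$. Section \ref{sec:genus} writes the genus averages as periods and computes the mass of a genus. In section \ref{sec:diff} we find the difference equations satisfied by these periods at a prime $p$, and in section \ref{sec:solve} we solve them for an irreducible representation. Theorem \ref{thm:main} and Corollary \ref{cor:FE} are proved in section \ref{sec:final}. Theorem \ref{thm:equi} and Corollary \ref{cor:vanish} are proved in section \ref{sec:weight}.

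\section{The exceptional Jordan algebra and its groups}\label{sec:groups} References for this section are \cite{baily}, \cite{gross} and \cite[section 2]{pollack}.

\subsection{The groups $L$, $G$ and $H$} Let $L$ be the group of linear automorphisms of $J$ that preserve $N$ up to a scalar. For $m \in L$, write $\widetilde{m}$ for the inverse of its adjoint under the trace pairing. The stabilizer of $1_J$ in $L$ is $F_4$, and $F_4(\R)$ is compact. The subgroup fixing all diagonal matrices is $\Spin_8$.

Let $G$ be the similitude group of Freudenthal's space $W_J = \Q \oplus J \oplus J \oplus \Q$, modulo scalars. It is adjoint of type $E_7$. It has a parabolic subgroup $LU$, where $U = \{u(y) : y \in J\}$ acts on $\Hs$ by translations and $mu(y)m^{-1} = u(\widetilde{m}y)$. The Lie algebra of the opposite unipotent radical is $J$, with the standard action of $L$. The self-dual lattice $J_\Z$ gives reductive models of $G$, $L$ and $F_4$ over $\Z$, which are split over every $\Z_p$.

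Let $\psi$ be the standard character of $\A/\Q$. We set $H = F_4 \ltimes U$, and $\psi_H(hu(y)) = \psi(\tr y)$ for $h \in F_4$.

\subsection{Roots} Fix a prime $p$, and put $K = G(\Z_p)$. Let $S_0$ be a split maximal torus of $\Spin_8$ over $\Z_p$, and let $S$ be its centralizer in $G$. Then $S \subseteq L$ is a maximal torus. Its action on the three diagonal entries of $J$ identifies $S/S_0$ with $\GL_1^3$. We call these three characters $2\epsilon_1, 2\epsilon_2, 2\epsilon_3$.

Apart from the roots of $\Spin_8$, the roots of $S$ in $G$ are the $\pm 2\epsilon_i$ and the $\pm\epsilon_i \pm \epsilon_j + x$. Here $x$ runs over the weights of $\Spin_8$ on the $(i,j)$ entry of $J$, and the three off-diagonal entries carry the three eight-dimensional representations. Choose positive roots for $\Spin_8$. Let $B$ be the Borel subgroup whose other roots are the $2\epsilon_i$ and the $\epsilon_i \pm \epsilon_j + x$ with $i<j$. Note that the roots of $U$ are negative.

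In this paper, a \emph{standard Levi subgroup} $M$ is one that is standard for $B$ and contains $\Spin_8$. Such $M$ correspond to the subsets of
\[\alpha_1 = \epsilon_1-\epsilon_2, \qquad \alpha_2 = \epsilon_2-\epsilon_3, \qquad \alpha_3 = 2\epsilon_3.\]
The Lie algebra of $H$ contains those of $U$ and $\Spin_8$. For each root vector lying over $\epsilon_j - \epsilon_i$, it also contains the sum of this vector and a root vector lying over $\epsilon_i-\epsilon_j$. Hence the product map $(H\cap M) \times (B \cap M) \rightarrow M$ is smooth over $\Z_p$. By Hensel's lemma, the principal congruence subgroups satisfy
\begin{equation}\label{eqn:factor} M(p^r) = (M(p^r) \cap H)(M(p^r) \cap B) \qquad (r \geq 1).\end{equation}

\subsection{Types} Every invertible element of $J(\Q_p)$ is $L(\Z_p)$-equivalent to a unique matrix $\diag(p^{\lambda_1},p^{\lambda_2},p^{\lambda_3})$ with $\lambda_1 \geq \lambda_2 \geq \lambda_3$; see \cite{krutelevich}. The same holds for the $2 \times 2$ Hermitian matrices, which form a split quadratic space of dimension ten.

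For $t \in S(\Q_p)$ and a root $\beta$, define $\langle \beta,t\rangle$ by $|\beta(t)| = p^{\langle\beta,t\rangle}$. We call $t$ \emph{$M$-dominant} if $\langle\beta,t\rangle \geq 0$ for the positive roots of $M$. The \emph{type} of $t$ is the $\lambda \in \Z^3$ with $\lambda_i = \langle 2\epsilon_i,t\rangle$. Thus $t^{-1}1_J$ is $\diag(p^{\lambda_1},p^{\lambda_2},p^{\lambda_3})$ up to units.

To $\alpha_1,\alpha_2,\alpha_3$ we attach the inequalities $\lambda_1 \geq \lambda_2$, $\lambda_2 \geq \lambda_3$, $\lambda_3 \geq 0$. We call $\lambda$ \emph{$M$-dominant} if it satisfies those that belong to $M$.

\begin{lemma}\label{lem:types} An $M$-dominant $\lambda$ is the type of an $M$-dominant $t$, unless
\begin{enumerate}
\item $\alpha_2$ belongs to $M$ and $\lambda_2 = \lambda_3 \not\equiv \lambda_1 \bmod 2$, or
\item $\alpha_1$ belongs to $M$ and $\lambda_1 = \lambda_2 \not\equiv \lambda_3 \bmod 2$.
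\end{enumerate}
Suppose $M = G$ and $\lambda$ is in case $(i)$. Let $M_i$ be the standard Levi subgroup that omits only $\alpha_i$. Then $\lambda$ is the type of a $t$ with $\langle\beta,t\rangle \geq -1$ for the positive roots of $M_i$, and $\langle\beta,t\rangle \geq 0$ for the other positive roots. \end{lemma}
\begin{proof} Take any $t$ of type $\lambda$. Multiplying it by an element of $S_0(\Q_p)$, we can make its $\Spin_8$-component either zero or a dominant minuscule coweight. The first alternative occurs exactly when the $\lambda_i$ all have the same parity, and then $t$ is $M$-dominant.

Otherwise, consider
\[\langle \epsilon_i \pm \epsilon_j + x,t\rangle = (\lambda_i \pm \lambda_j)/2 + \langle x,t\rangle.\]
Here $\langle x,t\rangle = \pm 1/2$ if $\lambda_i \not\equiv \lambda_j$, and $\langle x,t \rangle \in \{0,\pm 1\}$ if $\lambda_i \equiv \lambda_j$. When $\lambda_i \pm \lambda_j \geq 0$, this pairing is at least $-1$, and it can be negative only if $\lambda_i \pm \lambda_j = 0$. Both assertions follow. \end{proof}

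\subsection{The dual group} The torus dual to $S/S_0$ is the connected center of the Levi subgroup of type $D_4$ in $\widehat{G}$. It is the maximal torus $\widehat{A}$ of $\Sp_6(\C)$, and a type $\lambda$ is the character $c^\lambda$. The commuting group $G_2(\C)$ lies in this Levi subgroup, and $\rho_p \in \widehat{S}$ takes the value $p$ on its four simple roots. Let $\delta_B$ be the modulus character of $B$. If $t$ has type $\lambda$, then summing the positive roots gives
\begin{equation}\label{eqn:rho} \delta_B^{1/2}(t) = \delta(\lambda)\,t(\rho_p),\end{equation}
where on the right $t$ is viewed as a character of $\widehat{S}$.

\section{Genus averages as periods}\label{sec:genus}

\subsection{The period} By strong approximation, $f \in S_k$ corresponds to a cusp form $\varphi$ on $G(\A)$ that is right invariant under $G(\widehat{\Z})$. For $g \in G(\A_f)$, define
\[V_f(g) = e^{6\pi}\int_{F_4(\Q)\backslash F_4(\A_f)}\int_{J(\Q)\backslash J(\A)} \varphi(u(y)hg)\psi(-\tr y)\,dy\,dh,\]
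with probability measures. Then $V_f(hg) = \psi_H(h)V_f(g)$ for $h \in H(\A_f)$.

\begin{lemma}\label{lem:period} Suppose $m \in L(\A_f)$, and $m^{-1}1_J$ has the same elementary divisors as the positive element $T \in J_\Z$. Then $V_f(m) = N(T)^{-k/2}A_f(T)$. The mass $\sum_{T'}\varepsilon(T')^{-1}$ of the genus of $T$ is inversely proportional to the volume of $F_4(\A_f) \cap mL(\widehat{\Z})m^{-1}$. \end{lemma}
\begin{proof} Let $L(\Q)^+$ be the subgroup preserving the positive cone. Strong approximation gives $L(\A_f) = L(\Q)^+L(\widehat{\Z})$. If $hm \in \gamma L(\widehat{\Z})$ with $\gamma \in L(\Q)^+$, then $T' = \gamma^{-1}1_J$ lies in the genus of $T$. Moving $\gamma$ to the real place shows that the inner integral equals $e^{-6\pi}N(T')^{-k/2}a_f(T')$.

By the Hasse principle for $F_4$, the group $L(\Q)^+$ is transitive on the positive elements of $J(\Q)$. Hence $h \mapsto T'$ is a bijection from
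\[F_4(\Q)\backslash F_4(\A_f)/(F_4(\A_f) \cap mL(\widehat{\Z})m^{-1})\]
to the set of classes in the genus. The double coset of $h$ has volume $\varepsilon(T')^{-1}$ times that of the compact group on the right. The lemma follows. \end{proof}

\subsection{The mass of a genus} For a partition $\lambda$, let $v_\lambda$ be $1$, $1+\tau$, or $(1+\tau)(1+\tau+\tau^2)$, according as $\lambda_1,\lambda_2,\lambda_3$ take three values, two values, or one value. Thus $v_0 = R_0$. The following is a form of the mass formula of \cite{KKY}.

\begin{lemma}\label{lem:mass} The mass of the genus of $T$, divided by that of the genus of $I$, is $\prod_p m_p(\lambda_p(T))$, where $m_p(\lambda) = p^{8(\lambda_1-\lambda_3)}v_0/v_\lambda$. \end{lemma}
\begin{proof} By Lemma \ref{lem:period}, $m_p(\lambda)$ is the ratio of the volumes of the $L(\Z_p)$-orbits attached to $\lambda$ and to $0$, for the invariant measure $|N(T)|^{-9}dT$. Scaling by $p$, we may assume $\lambda_3 = 0$.

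Write $x = p^{-1}$. The proportions of elements of rank $3$, $2$, $1$ in $J(\mathbf{F}_p)$ are
\[(1-x)(1-x^5)(1-x^9), \quad x(1-x^5)(1-x^9)(1+\tau+\tau^2), \quad x^{10}(1-x^9)(1+\tau+\tau^2).\]
For $2\times 2$ Hermitian matrices, the proportions of rank $2$ and $1$ are $(1-x)(1-x^5)$ and $x(1-x^5)(1+\tau)$. Given the reduction of $T$ modulo $p$, move it to diagonal form. The Schur complement of the invertible block is then $p$ times a uniformly distributed integral matrix. So, relative to the orbit attached to $0$, the orbit attached to $(a,b,0)$ has $dT$-volume $x^{a+9b}v_0/v_\lambda$. Multiplying by $p^{9(a+b)}$ gives the lemma. \end{proof}

\section{The difference equations}\label{sec:diff} In this section and the next, the prime $p$ is fixed, and we identify algebraic groups with their $\Q_p$-points.

For a standard Levi subgroup $M$, let $\Vs(M)$ be the space of functions $V$ on $M$ such that
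\begin{enumerate}
\item $V(hgk) = \psi_H(h)V(g)$ for $h \in H \cap M$ and $k \in K \cap M$;
\item $V$ is finite under the spherical Hecke algebra of $M$.
\end{enumerate}
For $t \in S$, the value $V(t)$ depends only on the type $\lambda$ of $t$, and we denote it by $V(\lambda)$. By the Iwasawa decomposition and the theory of elementary divisors, $V$ is determined by its values at the $M$-dominant $\lambda$. Here we use that $V(\lambda) = 0$ when $\alpha_3$ belongs to $M$ and $\lambda_3 < 0$, as one sees by translating on the right by $U(\Z_p) \cap M$.

An \emph{exponential polynomial} on a lattice is a function whose translates span a finite-dimensional space. It is determined by its restriction to any translate of a cone with nonempty interior.

\subsection{Asymptotics}
\begin{lemma}\label{lem:exp} Suppose $V \in \Vs(M)$. Let $Q = M_QN_Q$ be any parabolic subgroup of $M$ containing $B \cap M$. Suppose $t \in S$ has $\langle\beta,t\rangle \geq 0$ for the roots of $N_Q$, and $\langle\beta,t\rangle \geq -1$ for the positive roots of $M_Q$. Then $z \mapsto V(tz)$ agrees with an exponential polynomial on all the $M$-dominant $z$ in the center of $M_Q$. \end{lemma}
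\begin{proof} The right translates of $V$ span an admissible representation $\pi$ of $M$. Let $\ell$ be evaluation at $1$. Put $\mathcal{J} = M(p)N_Q(\Z_p)$, and let $e_{\mathcal{J}}$ be the projection onto the $\mathcal{J}$-fixed vectors.

By (\ref{eqn:factor}), $\mathcal{J} = (\mathcal{J} \cap H)(\mathcal{J}\cap B)$. The first factor fixes $\ell$, and the hypothesis on $t$ shows that the second fixes $\pi(tz)V$. Using the Iwahori factorization of $\mathcal{J}$, we obtain
\[V(tz) = \ell(e_{\mathcal{J}}\pi(tz)V) = \ell\big(e_{\mathcal{J}}\pi(z)e_{\mathcal{J}}\,\pi(t)V\big).\]
The natural map from $\pi^{\mathcal{J}}$ to the $M_Q(p)$-fixed vectors of the Jacquet module is an isomorphism \cite[Proposition 6.7]{moyPrasad}. It carries $e_{\mathcal{J}}\pi(z)e_{\mathcal{J}}$ to the action of $z$, up to a modulus character. These operators are therefore invertible and multiplicative in $z$, on a finite-dimensional space. \end{proof}

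Let $Q = MN_Q$ be the parabolic subgroup of $G$ attached to a standard Levi subgroup $M$. We say that a central element $z$ of $M$ is \emph{deep} if $\langle \beta,z\rangle$ is large for every root of $N_Q$.

\begin{lemma}\label{lem:const} Suppose $V \in \Vs(G)$. There is a unique $V_M \in \Vs(M)$ such that, for each $g \in M$, one has $V(gz) = V_M(gz)$ for all sufficiently deep $z$. \end{lemma}
\begin{proof} Let $n$ range over a compact subset of the unipotent radical opposite to $N_Q$. For $z$ deep, $(gz)n(gz)^{-1}$ is close to $1$. By (\ref{eqn:factor}) it equals $hb$, with $h \in H$ and $b \in B$ close to $1$. Then $(gz)^{-1}b(gz) \in K$, so $V(gzn) = V(gz)$. It follows from the Iwasawa decomposition that, at $gz$, a given spherical Hecke operator of $G$ acts on $V$ through its constant term in the Hecke algebra of $M$.

The Hecke algebra of $M$ is finite over that of $G$. Hence $z \mapsto V(gz)$ agrees with an exponential polynomial for $z$ deep. Define $V_M(g)$ to be the value of this exponential polynomial at $z=1$. The equivariance and the Hecke relations pass from $V$ to $V_M$. Uniqueness holds because every element of $\Vs(M)$ is finite under the center of $M$. \end{proof}

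\begin{proposition}\label{prop:exact} Suppose $V \in \Vs(G)$. There is an exponential polynomial $V^\flat$ on $\Z^3$ with $V(\lambda) = V^\flat(\lambda)$ for every partition $\lambda$. \end{proposition}
\begin{proof} Lemma \ref{lem:exp}, with $Q = B$ and $t = 1$, gives an exponential polynomial on $S/S(\Z_p)$ that agrees with $V$ on the dominant elements. It is invariant under $S_0$, so it is a function $V^\flat$ of the type. It remains to treat the two exceptional cases of Lemma \ref{lem:types}. Suppose $\lambda$ is in case $(i)$. Put $M = M_i$, and let $\omega$ be $(1,0,0)$ if $i=1$ and $(1,1,0)$ if $i=2$.

The group $L \cap M$ preserves the block diagonal matrices $\diag(T',T'')$, where $T'$ has size $i$. The character of $U \cap M$ defined by such a matrix depends only on $T''$. Thus multiplication of $T'$ by $p$ is an $M$-equivariant automorphism of $(H \cap M)\backslash M$, compatible with $\psi_H$. Consequently $V'(\mu) = V_M(\mu+\omega)$ defines an element of $\Vs(M)$.

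By Lemma \ref{lem:exp} for the Borel subgroup of $M$, the function $V'$ agrees with an exponential polynomial on the types of $M$-dominant elements. Looking far from the walls, this polynomial is $V^\flat(\mu+\omega)$. The entries of $\lambda-\omega$ have the same parity, so $\lambda-\omega$ is such a type. Hence $V_M(\lambda) = V^\flat(\lambda)$.

Finally, take $t$ as in the last part of Lemma \ref{lem:types}. By Lemma \ref{lem:exp}, $V(tz)$ is an exponential polynomial on all dominant $z$ in the center of $M$. It agrees with $V_M(tz)$ for deep $z$, hence also for $z = 1$. Thus $V(\lambda) = V_M(\lambda)$. \end{proof}

\subsection{The equations along the walls} Define a linear functional $\Phi_V$ on $\C[\widehat{A}]$ by
\[\Phi_V(c^\lambda) = \delta(\lambda)V^\flat(\lambda).\]
The simple roots of $\Sp_6$ corresponding to $\alpha_1,\alpha_2,\alpha_3$ are $a_1 = c_1/c_2$, $a_2 = c_2/c_3$ and $a_3 = c_3^2$. Let $s_i$ be the associated reflections. Set $\tau_1 = \tau_2 = \tau$ and $\tau_3 = 0$, and define
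\[\Rs_i(\phi) = (1+s_i)\left(\phi\,\frac{1-\tau_ia_i^{-1}}{1-a_i^{-1}}\right).\]

\begin{lemma}\label{lem:wall} For $i = 1,2,3$, the functional $\Phi_V$ vanishes on the kernel of $\Rs_i$. \end{lemma}
\begin{proof} Let $M$ be the standard Levi subgroup attached to $\{\alpha_i\}$. By Proposition \ref{prop:exact}, $V_M = V^\flat$ on the half-space of $M$-dominant $\lambda$. As $\lambda$ runs over this half-space, the $\Rs_i(c^\lambda)$ form a basis of $\C[\widehat{A}]^{s_i}$. Define a functional $\Lambda_i$ on this ring by
\[\Lambda_i(\Rs_i(c^\lambda)) = \delta(\lambda)V_M(\lambda).\]
We claim that $\Lambda_i$ kills an ideal of finite codimension. Granting this, $\lambda \mapsto \Lambda_i(\Rs_i(c^\lambda))$ is an exponential polynomial on all of $\Z^3$. It agrees with $\delta V^\flat$ on a half-space, hence everywhere. So $\Phi_V = \Lambda_i \circ \Rs_i$, as required.

The functional $\Lambda_i$ is finite under multiplication by the $s_i$-invariant monomials, because $V^\flat$ is an exponential polynomial. One more element is needed to generate the ring.

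Suppose first that $i=1$. The group $M$ acts by similitudes on the upper left $2\times 2$ block, a split quadratic space of dimension ten. It contains an element that acts by an integral similitude of multiplier $p$, whose kernel modulo $p$ is maximal isotropic. A nonzero isotropic vector modulo $p$ lies in a proportion $1/(p^4+1)$ of the maximal isotropic subspaces of either family, and a non-isotropic vector lies in none. So, up to a constant factor and a translation in $\lambda_3$, the corresponding Hecke operator sends $V_M$ to
\[\lambda \mapsto \begin{cases} p^4V_M(\lambda+(1,0,0)) + V_M(\lambda+(0,1,0)) & \text{if } \lambda_1 > \lambda_2,\\ (p^4+1)V_M(\lambda+(1,0,0)) & \text{if } \lambda_1 = \lambda_2.\end{cases}\]
Since $\Rs_1(c_2) = \tau\Rs_1(c_1)$, this operator acts on $\Lambda_1$ as a constant times multiplication by $c_1+c_2$. As $V_M$ is Hecke-finite, the claim follows. The case $i=2$ is the same.

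If $i=3$, then $V_M$ is a Whittaker function for the $\SL_2$ attached to $2\epsilon_3$. The Hecke operator of the scalar of type $(1,1,1)$ sends it to
\[pV_M(\lambda+(1,1,1)) + V_M(\lambda+(1,1,-1)),\]
where the second term is zero for $\lambda_3 = 0$. Since $\Rs_3(c_3^{-1}) = 0$, this acts on $\Lambda_3$ as a constant times multiplication by $c_1c_2(c_3+c_3^{-1})$. The claim follows again. \end{proof}

\begin{proposition}\label{prop:Lambda} Suppose $V \in \Vs(G)$. There is a functional $\Lambda_V$ on $\C[\widehat{A}]^W$, killing an ideal of finite codimension, such that $\Phi_V = \Lambda_V \circ \Rs$. \end{proposition}
\begin{proof} Suppose $\lambda$ violates the inequality attached to $\alpha_i$. Modulo $\ker\Rs_i$, the monomial $c^\lambda$ is a combination of higher monomials on the segment from $\lambda$ to $s_i\lambda$. Iterating this within the convex hull of $W\lambda$, we find that the $c^\lambda$ with $\lambda$ a partition span $\C[\widehat{A}]/\sum_i\ker\Rs_i$.

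The map $\Rs$ kills each $\ker\Rs_i$. Moreover, the Hall--Littlewood polynomials $R_\lambda$, for $\lambda$ a partition, form a basis of $\C[\widehat{A}]^W$ \cite[section 10]{macdonaldRoot}. Hence $\ker\Rs = \sum_i\ker\Rs_i$, and Lemma \ref{lem:wall} gives $\Lambda_V$. It kills an ideal of finite codimension because $\Phi_V$ does, and $\Rs$ is surjective and linear over $\C[\widehat{A}]^W$. \end{proof}

\section{The solution for an irreducible representation}\label{sec:solve} We now show that $\Lambda_V$ is a multiple of the evaluation at one point.

\subsection{Statement of the local result}
\begin{theorem}\label{thm:local} Let $\pi$ be an irreducible unramified representation of $G(\Q_p)$, with spherical vector $v_0$ and Satake parameter $\sigma$. Suppose that $\ell$ is a nonzero $(H,\psi_H)$-equivariant functional on $\pi$, and put $V(g) = \ell(\pi(g)v_0)$. Then there is $c \in \widehat{A}$, depending only on $\sigma$, such that $c\rho_p$ is conjugate to $\sigma$ and
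\[V(\lambda) = V(0)\frac{R_\lambda(c)}{\delta(\lambda)R_0}\]
for every partition $\lambda$. In particular, $\ell$ is unique up to a scalar and $\ell(v_0) \neq 0$. \end{theorem}

The proof compares $\Rs$ with the operator in Macdonald's formula for the zonal spherical function of $\pi$. Both are pushforward maps. The geometry involved is that of Kazhdan--Lusztig \cite{kazhdanLusztig} and Reeder \cite{reeder} for $\widehat{G}$, and that of Kato \cite{kato} for $\Sp_6$. We only need the elementary part below.

\subsection{Symmetrization as a pushforward} Let $\mathbf{G}$ be a simply connected complex semisimple group, with maximal torus $\mathbf{T}$, Weyl group $\mathbf{W}$ and a system of positive roots. Let $\Y$ be a self-dual representation whose nonzero weights are roots, let $\Y^+$ be the sum of its positive weight spaces, and fix $q>1$. Define
\[\Rs^{\Y}(\phi) = \sum_{w \in \mathbf{W}} w\left(\phi\,\frac{\prod_{\beta}(1-q^{-1}\beta^{-1})}{\prod_{a>0}(1-a^{-1})}\right) \qquad (\phi \in \C[\mathbf{T}]),\]
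where $\beta$ runs over the weights of $\Y^+$. We use two cases.
\begin{enumerate}
\item $\mathbf{G} = \Sp_6(\C)$, $\Y = \wedge^2_0\C^6$ and $q = p^4$. Then $\Rs^{\Y} = \Rs$.
\item $\mathbf{G} = \widehat{G}$, $\Y = \widehat{\mathfrak g}$ and $q = p$. In this case we put a hat on all of the notation.
\end{enumerate}

For $\chi \in \mathbf{T}$, let $C_\chi$ be its centralizer, which is connected. Put
\[Y_\chi = \{y \in \Y : \chi y = qy\}, \qquad Y_\chi^+ = Y_\chi \cap \Y^+.\]
The subspace $Y_\chi^+$ is stable under the standard Borel subgroup $B_\chi$ of $C_\chi$, so $C_\chi Y_\chi^+$ is closed in $Y_\chi$.

We use equivariant Chow groups with complex coefficients \cite{edidinGraham,brion}. Through the exponential map, the completed local ring of $\mathbf{T}/\mathbf{W}$ at $\chi$ is the completion of $\mathrm{CH}^*_{C_\chi}(\mathrm{pt}) = \mathrm{CH}^*_{C_\chi}(Y_\chi)$. After completion, $\Rs^\Y$ is a sum of maps indexed by the points of $\mathbf{W}\chi$. Write $\Rs_\chi^\Y$ for the one defined on the completed local ring of $\mathbf{T}$ at $\chi$.

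\begin{lemma}\label{lem:push} The image of $\Rs^\Y_\chi$ is the ideal generated by the classes supported on $C_\chi Y_\chi^+$. It is the unit ideal only if $C_\chi Y_\chi^+ = Y_\chi$. \end{lemma}
\begin{proof} The factors of the numerator that vanish at $\chi$ correspond to the weights of $Y_\chi/Y_\chi^+$. Those of the denominator correspond to the positive roots of $C_\chi$. All other factors are units, and can be absorbed into $\phi$. What remains is a sum over the Weyl group of $C_\chi$. It is the localization formula for the pushforward along the proper map
\[C_\chi \times^{B_\chi} Y_\chi^+ \longrightarrow Y_\chi.\]
A proper surjection is surjective on Chow groups with complex coefficients, which gives the first statement. A class supported on a proper closed subset has positive degree, which gives the second. \end{proof}

A functional on $\C[\mathbf{T}]$ that kills an ideal of finite codimension is a sum of components supported at single points of $\mathbf{T}$. We call these points its \emph{exponents}. The irreducibility of $\pi$ enters through the next lemma.

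\begin{lemma}\label{lem:exponent} Let $V$ be as in Theorem \ref{thm:local}.
\begin{enumerate}
\item If $\theta$ is a regular class function on $\widehat{G}$, then multiplication by $c \mapsto \theta(c\rho_p)$ acts on $\Lambda_V$ as the scalar $\theta(\sigma)$.
\item If $\chi \in \widehat{A}$ is an exponent of $\Phi_V$, then $\widehat{C}_{\chi\rho_p}\widehat{Y}^+_{\chi\rho_p} = \widehat{Y}_{\chi\rho_p}$.
\end{enumerate}\end{lemma}
\begin{proof} Let $\mathcal{I}$ be the Iwahori subgroup attached to $B$. The operators $\delta_B^{1/2}(t)e_{\mathcal{I}}\pi(t)e_{\mathcal{I}}$, for dominant $t$, extend to the action of the Bernstein subalgebra $\C[\widehat{S}]$ on $\pi^{\mathcal{I}}$. As in Lemma \ref{lem:exp}, $V(t) = \ell(e_{\mathcal{I}}\pi(t)v_0)$ for dominant $t$. By (\ref{eqn:rho}), it follows that
\[\ell(\phi v_0) = \Phi_V\big(c \mapsto \phi(c\rho_p)\big) \qquad (\phi \in \C[\widehat{S}]).\]

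Let $\ell_0$ be a nonzero $K$-invariant functional on $\pi$. Macdonald's formula \cite[Theorem 4.2]{casselman} says that $\ell_0(\phi v_0)$ is a constant multiple of $\widehat{\Rs}(\phi)(\sigma)$. The Iwahori--Hecke algebra is the product of the finite Hecke algebra and $\C[\widehat{S}]$, and $\ell_0$ is an eigenvector for the former. Since $\pi^{\mathcal{I}}$ is irreducible, its dual is therefore generated by $\ell_0$ over $\C[\widehat{S}]$. In particular, there is $\phi_0 \in \C[\widehat{S}]$ with
\[\Phi_V\big(c \mapsto \phi(c\rho_p)\big) = \widehat{\Rs}(\phi_0\phi)(\sigma)\]
for all $\phi$.

Part (1) follows, since $\widehat{\Rs}$ is linear over the class functions. If $\chi$ is an exponent of $\Phi_V$, then $\chi\rho_p$ is an exponent of the right-hand side. So the image of $\widehat{\Rs}_{\chi\rho_p}$ is not contained in the maximal ideal, and Lemma \ref{lem:push} gives (2). \end{proof}

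\subsection{Nilpotent orbits} From now on, $\Y = \wedge_0^2\C^6$. Under $\Sp_6 \times G_2$, one has
\[\widehat{\mathfrak g} = \mathfrak{sp}_6 \oplus \mathfrak{g}_2 \oplus (\Y \otimes \C^7).\]
We embed $\Y$ in $\widehat{\mathfrak g}$ by tensoring with a lowest weight vector of $\C^7$, on which $\rho_p$ acts by $p^{-3}$. Let $e$ be the principal nilpotent element of $\mathfrak{g}_2$. It is a sum of root vectors for the four simple roots of $D_4$.

By a \emph{pair} we mean $(c,y)$, where $c \in \Sp_6(\C)$ is semisimple, $y \in \Y$, and $cy = p^4y$. For every pair,
\[\Ad(c\rho_p)(e+y) = p(e+y).\]
The group $\widehat{C}_{c\rho_p}$ has finitely many orbits on $\widehat{Y}_{c\rho_p}$ \cite{kazhdanLusztig}. We call the pair \emph{open} if $e+y$ lies in the open orbit.

\begin{lemma}\label{lem:pairs} Two pairs are conjugate under $\Sp_6(\C)$ if their images $(c\rho_p,e+y)$ are conjugate under $\widehat{G}$. Moreover, a Levi factor of the stabilizer of $(c,y)$ in $\Sp_6(\C)$ is a Levi factor of the stabilizer of $(c\rho_p,e+y)$ in $\widehat{G}$. \end{lemma}
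\begin{proof} The element $y$ is a nilpotent self-adjoint endomorphism of $\C^6$. There are three orbits of these, with Jordan types $(1^6)$, $(2^2,1^2)$ and $(3^2)$. They are represented by $0$, $y_1$ and $y_1+y_2$, where $y_i \in \Y$ has weight $a_i$. In $\widehat{\mathfrak g}$, the $y_i$ are root vectors for the two simple roots adjacent to $D_4$. Thus $e+y$ is principal in a standard Levi subalgebra of $\widehat{\mathfrak g}$, as in the following table.
\[\begin{array}{c|c|c|c} y & \text{type of } e+y & Z_y & c_y \\ \hline 0 & D_4 & \Sp_6 & (1,1,1) \\ y_1 & D_5 & \Sp_2 \times \Sp_2 & (p^2,p^{-2},1) \\ y_1+y_2 & E_6 & \Sp_2 & (p^4,1,p^{-4})\end{array}\]
Here $Z_y$ is the Levi factor of the stabilizer of $y$ in $\Sp_6$ that commutes with $c_y$. The element $c_y\rho_p$ is the image of $\diag(p^{1/2},p^{-1/2})$ under the $\SL_2$ attached to $e+y$.

In adjoint $E_7$, the centralizers of the nilpotent classes $D_4$, $D_5$ and $E_6$ are connected, with reductive parts of types $C_3$, $2A_1$ and $A_1$ \cite[section 13.1]{carter}. The group $Z_y$ centralizes $e+y$ and contains the center of $\widehat{G}$. Hence it is also a Levi factor of the centralizer of $e+y$ in $\widehat{G}$.

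Consequently, every pair is conjugate to some $(c_yr,y)$ with $y$ in the table and $r \in Z_y$ semisimple. The $\widehat{G}$-class of $(c_y\rho_pr,e+y)$ determines the row of the table and the conjugacy class of $r$ in $Z_y$. The centralizer of $r$ in $Z_y$ is a Levi factor of both stabilizers. \end{proof}

In particular, $C_c$ has finitely many orbits on $Y_c$. Also, up to conjugacy there is at most one open pair $(c,y)$ with $c\rho_p$ conjugate to $\sigma$.

\begin{lemma}\label{lem:notopen} Every pair that is not open is conjugate to a pair $(\chi,y)$ with $\chi \in \widehat{A}$, $y \in Y_\chi^+$, and $\widehat{C}_{\chi\rho_p}\widehat{Y}^+_{\chi\rho_p} \neq \widehat{Y}_{\chi\rho_p}$. \end{lemma}
\begin{proof} Start from a representative $(c_yr,y)$ as above, with $r \in Z_y \cap \widehat{A}$, and let $\nu = \log_p|r|$. The weights occurring in $y$ are positive and vanish on $\nu$. Order the roots of $\Sp_6$ first by $-\nu$, and then by the standard order. Conjugating by the normalizer of $\widehat{A}$ in $\Sp_6$, which fixes $e$ and $\rho_p$, we can carry this positive system to the standard one. We obtain a pair $(\chi,y)$ with $y \in Y_\chi^+$, such that $\nu \leq 0$ on the positive roots of $\Sp_6$. Then $\nu \leq 0$ on all positive roots of $\widehat{G}$.

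Write $\widehat{Y} = \widehat{Y}_{\chi\rho_p}$ and $\widehat{\mathfrak c} = \mathrm{Lie}(\widehat{C}_{\chi\rho_p})$, and use a subscript $j$ for the $j$-eigenspace of $\nu$. On $\widehat{Y}_j$, the neutral element of the $\mathfrak{sl}_2$-triple of $e+y$ has eigenvalue $2(1-j)$. For $j \leq 0$ this is positive, so $\mathrm{ad}(e+y)$ maps $\widehat{\mathfrak c}_j$ onto $\widehat{Y}_j$. Hence the orbit of $e+y$ contains a dense subset of $\widehat{Y}_{\leq 0}$.

Since $\widehat{Y}^+ \subseteq \widehat{Y}_{\leq 0}$, the set $\widehat{C}_{\chi\rho_p}\widehat{Y}^+$ lies in the closure of this orbit. That closure is not $\widehat{Y}$, because the pair is not open. \end{proof}

\subsection{Proof of Theorem \ref{thm:local}} As $v_0$ generates $\pi$, the function $V$ is nonzero, and so is $\Lambda_V$. Let $\Lambda_c$ be a nonzero component of $\Lambda_V$, supported at the class of $c \in \widehat{A}$. By Lemma \ref{lem:exponent}(1), $c\rho_p$ is conjugate to $\sigma$. We regard $\Lambda_c$ as a functional on $\mathrm{CH}^*_{C_c}(Y_c)$.

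Suppose $y \in Y_c$ and $(c,y)$ is not open. Conjugate this pair as in Lemma \ref{lem:notopen}. By Lemma \ref{lem:exponent}(2), the resulting $\chi$ is not an exponent of $\Phi_V = \Lambda_V \circ \Rs$. That is, $\Lambda_c \circ \Rs_\chi = 0$. By Lemma \ref{lem:push}, $\Lambda_c$ kills every class supported on the closure of $C_cy$.

Now take $y$ in the open $C_c$-orbit on $Y_c$. Since $\Lambda_c \neq 0$, the pair $(c,y)$ must be open. By Lemma \ref{lem:pairs}, this determines the class of $c$ in terms of $\sigma$, so $\Lambda_V = \Lambda_c$. The same lemma shows that no other orbit in $Y_c$ gives an open pair. Thus $\Lambda_V$ kills all classes supported on the complement of $C_cy$. By the localization sequence, it factors through $\mathrm{CH}^*_{C_c}(C_cy)$.

Put $\widehat{C} = \widehat{C}_{c\rho_p}$, which contains $C_c$. Consider the restriction maps
\[\mathrm{CH}^*_{\widehat{C}}(\mathrm{pt}) = \mathrm{CH}^*_{\widehat{C}}(\widehat{Y}_{c\rho_p}) \longrightarrow \mathrm{CH}^*_{\widehat{C}}\big(\widehat{C}\cdot(e+y)\big) \longrightarrow \mathrm{CH}^*_{C_c}(C_cy).\]
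The first is surjective, because the orbit is open. The second is an isomorphism, because the two stabilizers have a common Levi factor.

The completion of the ring on the left is the completed local ring at $\sigma$ of the class functions on $\widehat{G}$. By Lemma \ref{lem:exponent}(1), its elements of positive degree annihilate $\Lambda_V$. Hence $\Lambda_V$ vanishes in all positive degrees, so it is a multiple of evaluation at $c$. Propositions \ref{prop:exact} and \ref{prop:Lambda} now give the formula. Finally, $V$ is determined by the $V(\lambda)$, and $\ell$ is determined by $V$. \qed

\section{The Euler product}\label{sec:final}

\subsection{A generating series} Write $|\lambda| = \lambda_1+\lambda_2+\lambda_3$.
\begin{lemma}\label{lem:sum} As power series in $X$, with $\lambda$ running over the partitions with at most three parts,
\[\sum_\lambda \tau^{\lambda_2+2\lambda_3}\frac{R_\lambda(c)}{v_\lambda}X^{|\lambda|} = \prod_{i=1}^3 \frac{1}{(1-c_iX)(1-c_i^{-1}X)}.\] \end{lemma}
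\begin{proof} In the definition of $R_\lambda$, sum first over the permutations of $c_1,c_2,c_3$. This gives
\[\frac{R_\lambda}{v_\lambda} = \sum_{w \in \{\pm 1\}^3} w\left(P_\lambda(c;\tau)\frac{\prod_{i<j}(1-\tau/(c_ic_j))}{\prod_{i\leq j}(1-1/(c_ic_j))}\right),\]
where $P_\lambda$ is the usual Hall--Littlewood polynomial in three variables. By \cite[III.4, Example 1]{macdonald},
\[\sum_\lambda \tau^{\lambda_2+2\lambda_3}P_\lambda(c;\tau)X^{|\lambda|} = \prod_i(1-c_iX)^{-1}.\]
The ratio of the two sides of the lemma is therefore
\[\sum_{w\in W} w\left(\frac{\phi}{\prod_{a>0}(1-a^{-1})}\right), \qquad \text{where } \phi = \prod_{i<j}\left(1-\frac{\tau}{c_ic_j}\right)\prod_i\left(1-\frac{X}{c_i}\right).\]
This is the antisymmetrization of $c_1^3c_2^2c_3\,\phi$, divided by that of $c_1^3c_2^2c_3$.

A monomial survives antisymmetrization only if its exponents have distinct nonzero absolute values. The exponents of $c_1$, $c_2$, $c_3$ in $c_1^3c_2^2c_3\,\phi$ lie in $[0,3]$, $[-1,2]$ and $[-2,1]$. So that of $c_1$ must be $3$, and no factor of $\phi$ involving $c_1$ is used. The other two exponents then lie in $[0,2]$ and $[-1,1]$, so that of $c_2$ must be $2$. The exponent of $c_3$ is then $0$ or $1$, and must be $1$. Only the constant term of $\phi$ contributes, and the ratio is $1$. \end{proof}

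\subsection{The global formulas}
\begin{proof}[Proof of Theorem \ref{thm:main}] The space of cusp forms is semisimple under $G(\Q_p)$, and $\varphi$ is a spherical eigenvector. So $\varphi$ generates an irreducible representation of $G(\Q_p)$. If the components of $g$ away from $p$ are fixed, then $V_f(g)$ is either zero as a function of $g_p$, or is as in Theorem \ref{thm:local}.

Apply this at one prime after another, and use Lemma \ref{lem:period}. If $A_f(I) = 0$, then all genus averages vanish. Otherwise we obtain the $c_p$ and (\ref{eqn:genus}). Note that $\kappa(f)$ is $A_f(I)$ times the mass of the genus of $I$.

Now group the terms of $D(s,f)$ by genus. By Lemma \ref{lem:mass}, the series is $\kappa(f)$ times the product over $p$ of
\[\sum_\lambda m_p(\lambda)\frac{R_\lambda(c_p)}{\delta(\lambda)R_0}p^{(k/2-s)|\lambda|} = \sum_\lambda \tau^{\lambda_2+2\lambda_3}\frac{R_\lambda(c_p)}{v_\lambda}p^{((k-1)/2-s)|\lambda|}.\]
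Lemma \ref{lem:sum} gives (\ref{eqn:euler}). \end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FE}] This is the argument of Koecher and Maass. By the gamma integral of the positive cone,
\[\int_{\Gamma_J\backslash\{Y>0\}} f(iY)N(Y)^{s-9}\,dY\]
is a nonzero constant times $\kappa(f)L^*(s)$. The quotient of $\{Y > 0 : N(Y)=1\}$ by $\Gamma_J$ has finite volume, and $f(iY)$ decreases rapidly as $N(Y) \rightarrow \infty$. Split the integral at $N(Y)=1$, and use $f(iY^{-1}) = (-1)^{k/2}N(Y)^kf(iY)$. \end{proof}

\section{Forms of large weight}\label{sec:weight} Throughout this section $k \geq 36$ is even, so that the series below converge absolutely and locally uniformly.

\subsection{Poincar\'e series} For a positive $T \in J_\Z$, define
\[P_{k,T}(Z) = \sum_{\gamma \in \pm U(\Z)\backslash\Gamma} j(\gamma,Z)^{-k}e^{2\pi i(T,\gamma Z)}.\]
This is a cusp form, and $\langle f,P_{k,T}\rangle = b_kN(T)^{9-k}a_f(T)$ for a constant $b_k>0$. The next lemma follows the method of Kowalski, Saha and Tsimerman \cite{KST}.

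\begin{lemma}\label{lem:poincare} As $k \rightarrow \infty$, the coefficient of $P_{k,T}$ at a fixed $T'$ tends to the number of $m \in \Gamma_J$ with $mT = T'$. \end{lemma}
\begin{proof} One has $j(\gamma,Z) = aN(Z) + (b,Z^\#) + (c,Z) + d$ for an integral element $(a,b,c,d)$ of rank one in $W_J$. Take $Z = X + 2i\cdot 1_J$, and let $(a,b',c',d')$ be the translate of this element by $X$. By the norm identity for rank one elements \cite[Lemma 2.3.2]{pollack},
\[|j(\gamma,Z)|^2 = 64a^2 + 16(b',b') + 4(c',c') + (d')^2.\]
Translation does not change the first nonzero coordinate. Hence $|j(\gamma,Z)| \geq 2$ unless $a$, $b$ and $c$ vanish, that is, unless $\gamma \in \pm\Gamma_JU(\Z)$. By dominated convergence, $P_{k,T}(Z)$ tends to $\sum_{m \in \Gamma_J}e^{2\pi i(mT,Z)}$, uniformly in $X$. Now integrate over $X$. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}] Expanding in the orthogonal basis,
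\[\frac{P_{k,I}}{\varepsilon(I)} + \frac{P_{k,E}}{\varepsilon(E)} = b_k\sum_f\frac{\overline{\kappa(f)}}{\langle f,f\rangle}f.\]
By Lemma \ref{lem:poincare}, the genus average of the left side at $T$ tends to $1$ if $N(T) = 1$, and to $0$ otherwise. In particular, the weights are not all zero when $k$ is large. Insert (\ref{eqn:genus}), and note that $N(T)^{k/2} \geq 1$. We find that the weighted mean of $\prod_p R_{\lambda_p}(c_p)$ tends to $0$, unless all the partitions $\lambda_p$ are zero.

The measure $\mu_p$ has the same moments. Indeed, $\int R_\lambda\,d\mu_p$ is proportional to the constant term of $c^\lambda/\mathbf{c}(c^{-1})$. This function is $c^\lambda$ times a power series in the positive roots, so its constant term vanishes for a nonzero partition $\lambda$. Since the $R_\lambda$ span $\C[\widehat{A}]^W$, all moments converge.

The Satake parameter of $f$ is conjugate to its complex conjugate, because the representation is unitary and $-1$ lies in the Weyl group of $E_7$. By the uniqueness of the open pair, the same is true of $c_p$. Our measures are thus probability measures on a product of copies of $\R^3$, the real points of $\widehat{A}/W$. The measure $\prod_p\mu_p$ has compact support, so convergence of the moments implies weak convergence. \end{proof}

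\subsection{The proportion of vanishing series}
\begin{proof}[Proof of Corollary \ref{cor:vanish}] The vectors $\log|c_p|$ and $\log\rho_p$ are orthogonal. So if $\kappa(f) \neq 0$, the Satake parameter $\sigma$ of $f$ at $p$ satisfies
\begin{equation}\label{eqn:far} \|\log|\sigma|\| \geq \|\log\rho_p\|.\end{equation}
This and Theorem \ref{thm:main} give the first statement.

Condition (\ref{eqn:far}) defines a closed set that is disjoint from the tempered spectrum. It therefore suffices to show that the unweighted Satake parameters at $p$ become equidistributed for the Plancherel measure. By the Stone--Weierstrass theorem, this amounts to $\tr(\mathcal{T}|S_k) = o(\dim S_k)$ for the Hecke operator $\mathcal{T}$ of each nontrivial double coset $\Gamma g\Gamma$.

Let $f$ run over an orthonormal basis of $S_k$. Godement's formula for the reproducing kernel \cite{godement} reads
\[\sum_f (\mathcal{T}f)(Z)\overline{f(Z)}N(Y)^k = d_k\sum_{\gamma \in \Gamma g\Gamma/\pm 1}\left(\frac{N(Y)}{j(\gamma,Z)N((\gamma Z-\overline{Z})/2i)}\right)^k,\]
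where $d_k$ is the formal degree. The quantity in parentheses has absolute value at most $1$, with equality only if $\gamma Z = Z$. Fix a compact subset $\Omega$ of $\Gamma\backslash\Hs$. By dominated convergence, the integral of this kernel over $\Omega$ is $o(d_k)$. For the trivial double coset, it is $(\mathrm{vol}(\Omega) + o(1))d_k$.

By the Hirzebruch--Mumford proportionality theorem \cite{mumford}, $\dim S_k \sim d_k\,\mathrm{vol}(\Gamma\backslash\Hs)$; see \cite[section 1]{GHS} for groups with torsion. So the integral of $\sum_f|f|^2N(Y)^k$ over the complement $\Omega'$ of $\Omega$ is $(\mathrm{vol}(\Omega') + o(1))d_k$. The norm of $\mathcal{T}$ is bounded independently of $k$. By the Cauchy--Schwarz inequality, $\Omega'$ contributes $O\big((\mathrm{vol}(\Omega')+o(1))^{1/2}d_k\big)$ to the trace. Letting $\Omega$ grow completes the proof. \end{proof}

\end{document}
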